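\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\TT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Equally spaced knots and exact widths of periodic Sobolev classes of fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classes $W^r_{\beta,p}$ of periodic functions whose Weyl--Nagy derivative of order $r$ and phase $\beta$ lies in the unit ball of $L_p$. For ordinary derivatives of integer order, the Kolmogorov widths of these classes in $L_1$, and the dual Gelfand widths, were computed by Ligun, Makovoz and Pinkus. We compute them for every real $r\ge1$ and every real $\beta$, and also for $0<r<1$ and integer $\beta$. The result is
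$$d_{2n-1}(W^r_{\beta,p},L_1)=d_{2n}(W^r_{\beta,p},L_1)=n^{-r}\|E\|_{p'},\qquad 1\le p\le\infty,$$
where $E$ is the fractional integral of $\sgn\cos x$. The main step is to prove that, among fractional perfect splines with at most $2n$ knots, the one with equally spaced knots has the least $L_q$ norm for every $q$.
\end{abstract}

\section{Introduction and main results}

The widths of a class of functions measure how accurately it can be described by a given number of linear parameters. For periodic Sobolev classes their orders of magnitude are well understood. Exact values, which identify an optimal method of approximation, are much harder to obtain. The first ones were found by Kolmogorov in $L_2$ \cite{Ko} and by Tikhomirov in the uniform norm \cite{Ti}. Ligun \cite{Li}, Makovoz \cite{Ma} and Pinkus \cite{P79} then treated the cases in which the derivative and the error are measured in different norms; see the monographs \cite{Kor,P85}.

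In the latter results the lower bound comes from a variational problem. One integrates $r$ times a function that takes the values $\pm1$ and has a prescribed number of jumps, and one has to show that the norm of the result is smallest when the jumps are equally spaced. For integer $r$ this is done by counting zeros with Rolle's theorem, and the argument extends to convolution kernels that do not increase the number of sign changes. No such principle is available for fractional integrals, and the corresponding widths have remained undetermined.

In this paper we solve the variational problem for fractional integrals and deduce the exact widths. Our proof counts no zeros. It combines a parametrization of step functions by Blaschke products, a convexity inequality with a nonnegative remainder, and a potential-theoretic estimate of that remainder.

\section{Definition of the problem and main results}

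All functions on the line are real and $2\pi$-periodic, and we identify them with functions on the unit circle. We write $\av f=\frac1{2\pi}\int_0^{2\pi}f$, $\av{f,g}=\av{fg}$ and $\|f\|_p=\av{|f|^p}^{1/p}$, and $p'$ is the exponent conjugate to $p$. The trigonometric polynomials of degree less than $n$ form a space $\TT_{n-1}$ of dimension $2n-1$.

Given $r>0$ and $\beta\in\R$, put $\gamma=\beta\pi/2$ and
\begin{equation}
I\varphi(x)=\frac1\pi\int_0^{2\pi}K(x-y)\varphi(y)\,dy,\qquad K(x)=\sum_{k\ge1}\frac{\cos(kx-\gamma)}{k^r}.
\end{equation}
The kernel $K$ is integrable. The Weyl--Nagy class is
\begin{equation}
W^r_{\beta,p}=\{c+I\varphi:\ c\in\R,\ \av\varphi=0,\ \|\varphi\|_p\le1\}.
\end{equation}
For $\beta=r$ this is the Sobolev class defined by the Weyl derivative, which is the ordinary derivative if $r$ is an integer. For $\beta=0$ it is the class defined by the Riesz derivative. The Kolmogorov and Gelfand widths of a set $W$ in $L_q$ are
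\begin{align*}
d_N(W,L_q)&=\inf_{\dim L\le N}\ \sup_{f\in W}\ \inf_{u\in L}\|f-u\|_q,\\
d^N(W,L_q)&=\inf_{\ell_1,\dots,\ell_N}\ \sup\{\|f\|_q:\ f\in W,\ \ell_1(f)=\dots=\ell_N(f)=0\}.
\end{align*}
Here $L$ is a linear subspace and the $\ell_j$ are continuous linear functionals. For $q=\infty$ we work in the space of continuous functions. The answer will be expressed through the fractional Euler spline
\begin{equation}\label{E}
E(x)=I(\sgn\cos)(x)=\frac4\pi\sum_{k\ \mathrm{odd}}\frac{\varepsilon_k\cos(kx-\gamma)}{k^{r+1}},\qquad \varepsilon_k=(-1)^{(k-1)/2}.
\end{equation}
Sums over odd $k$ always start at $k=1$. Note that $E(x+\pi)=-E(x)$.

For integer $r=\beta$, Taikov \cite{Ta} showed that the error of approximating $W^r_{\beta,p}$ by $\TT_{n-1}$ in $L_1$ is $n^{-r}\|E\|_{p'}$. It was proved in \cite{Li,Ma,P79} that no subspace of dimension $2n$ does better.

For arbitrary $r$ and $\beta$, the error of trigonometric approximation is known when $p=q=1$ or $p=q=\infty$; the final result is due to Dzyadyk \cite{Dz}. Lower bounds for widths in these two endpoint cases were studied through interpolation by splines built from the kernel. This method was introduced by Kushpel' \cite{Ku}, applied to fractional derivatives by Shevaldin \cite{Sh1,Sh2}, and applied to Poisson kernels in \cite{SB}. It requires a sign condition on the fundamental spline, which has been checked only under restrictions on the parameters. See \cite{SS} for further references. We know of no exact value of $d_N(W^r_{\beta,p},L_1)$, valid for all $N$, with non-integer $r$ and $p>1$.

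We shall assume that
\begin{equation}\label{range}
r\ge1\ \text{ and }\ \beta\in\R,\qquad\text{or}\qquad 0<r<1\ \text{ and }\ \beta\in\Z.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{range}. For all $n\ge1$ and $1\le p,q\le\infty$,
\begin{align}
d_{2n-1}(W^r_{\beta,p},L_1)=d_{2n}(W^r_{\beta,p},L_1)&=n^{-r}\|E\|_{p'},\label{kol}\\
d^{2n-1}(W^r_{\beta,\infty},L_q)=d^{2n}(W^r_{\beta,\infty},L_q)&=n^{-r}\|E\|_{q}.\label{gel}
\end{align}
The subspace $\TT_{n-1}$ is optimal in \eqref{kol}, and the Fourier coefficients of order less than $n$ are optimal functionals in \eqref{gel}.
\end{theorem}

The lower bounds follow from the solution of the variational problem described in the introduction. Let $H_n$ be the set of step functions $h$ with values $\pm1$, mean zero, and at most $2n$ jumps on the circle. The functions $c+Ih$ with $h\in H_n$ are the fractional perfect splines with at most $2n$ knots. The choice $h=\sgn\cos nx$ gives $Ih=n^{-r}E(nx)$.

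\begin{theorem}\label{T2}
Assume \eqref{range}. For every $h\in H_n$, every $c\in\R$ and every even convex function $\Psi:\R\to\R$,
\begin{equation}\label{main}
\av{\Psi(c+Ih)}\ge\av{\Psi(n^{-r}E)}.
\end{equation}
In particular, $\|c+Ih\|_q\ge n^{-r}\|E\|_q$ for $1\le q\le\infty$. If $q<\infty$, equality in this last bound implies that $h$ is a translate of $\sgn\cos nx$.
\end{theorem}

\noindent{\bf Remark.} For $p=2$, Parseval's identity turns \eqref{kol} into
$$d_{2n}(W^r_{\beta,2},L_1)=\frac{2\sqrt2}{\pi}\Big((1-4^{-r-1})\,\zeta(2r+2)\Big)^{1/2}n^{-r}.$$
We do not treat the case $0<r<1$ with non-integer $\beta$, nor the Kolmogorov widths in $L_q$ with $q>1$.

\medskip
The proof has three steps. In Section \ref{S3} we obtain the upper bounds from Dzyadyk's theorem by subordination, and we reduce the lower bounds to Theorem \ref{T2}. In Section \ref{S4} we reduce Theorem \ref{T2} to a bilinear inequality for Blaschke products and prove that inequality for $0<r<1$, where it follows from a pointwise estimate. For $r\ge1$ and general $\beta$ the relevant integrand changes sign. In Section \ref{S5} we show that its negative part is confined to a layer along the unit circle and is outweighed by the interior. An elementary estimate on the phase of $E$ is proved in Appendix \ref{App}.

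Several ingredients have precedents. Blaschke products were used to compute widths of analytic classes by Fisher and Micchelli \cite{FM}, and of harmonic classes by Osipenko \cite{Os}. The change of variables in Sections \ref{S4} and \ref{S5} is the standard one from the theory of composition operators \cite{Sha}. Quadratic energies of one-dimensional patterns can be minimized by reflection positivity \cite{GLL}, and related quadratic inequalities for atomic measures are proved in \cite{Wa}. Bezrukov \cite{Be} recently proved Chui's conjecture by comparing convex means with the help of a measure-preserving Blaschke product. That comparison is made on one circle at a time. A fractional integral superposes all circles inside the convex function, and the estimate of Section \ref{S5} is designed to handle this.

\section{Proof of the main result: first step}\label{S3}

In this section we derive Theorem \ref{T1} from Theorem \ref{T2}. We use the following published results. Let $\D$ be the open unit disc.

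\begin{itemize}
\item[(a)] For all $r>0$, $\beta\in\R$ and $n\ge1$,
$$\min_{Q\in\TT_{n-1}}\frac1\pi\int_0^{2\pi}|K-Q|=n^{-r}\max E.$$
This is Dzyadyk's theorem \cite{Dz}, which completed work of Favard, Akhiezer, Krein, Nagy, Stechkin and Sun.

\item[(b)] For $r\ge0$ the function $\sum_{k\ge1}k^{-r}w^k$ maps $\D$ univalently onto a convex domain (Lewis \cite{Le}). The coefficientwise product of two such convex maps is again one (Ruscheweyh and Sheil-Small \cite{RS}).

\item[(c)] Given $N$ functions in $L_1(0,2\pi)$, there is a step function with values $\pm1$ and at most $N$ jumps in $(0,2\pi)$ that is orthogonal to all of them (Hobby and Rice \cite{HR}).
\end{itemize}

The function $\arctan w$ maps $\D$ onto a strip. By (b), therefore,
\begin{equation}\label{G}
G(w)=\frac4\pi\sum_{k\ \mathrm{odd}}\frac{\varepsilon_k w^k}{k^{r+1}}
\end{equation}
maps $\D$ univalently onto a bounded convex domain. It is a homeomorphism of the closures, and $E(\theta)=\re(e^{-i\gamma}G(e^{i\theta}))$.

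We begin with the upper bounds. We claim that
\begin{equation}\label{up}
\|I\varphi\|_q\le n^{-r}\|E\|_q\qquad\text{if }\|\varphi\|_\infty\le1\text{ and }\varphi\perp\TT_{n-1}.
\end{equation}
Let $G_\varphi(z)=2\sum_{k\ge n}\hat\varphi(k)k^{-r}z^k$. Then $\re(e^{-i\gamma}G_\varphi)$ is the Poisson integral of $I\varphi$. Since $K$ may be replaced by $K-Q$ in the definition of $I\varphi$, (a) gives
$$\re(e^{-i\gamma}G_\varphi(z))\le n^{-r}\max_{|w|\le1}\re(e^{-i\gamma}G(w)),\qquad z\in\D.$$
This holds for every $\gamma$, while $G_\varphi$ and $G$ do not depend on $\gamma$. Hence $G_\varphi$ takes its values in the closure of the convex domain $n^{-r}G(\D)$. As $G_\varphi(0)=G(0)=0$, the open mapping theorem shows that $G_\varphi$ is subordinate to $n^{-r}G$. Littlewood's subordination theorem, applied to the subharmonic function $|\re(e^{-i\gamma}w)|^q$, now gives \eqref{up} for $q<\infty$. The case $q=\infty$ follows by passing to the limit.

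Inequality \eqref{up} is the upper bound for $d^{2n-1}$ in \eqref{gel}. The adjoint $I^*$ is obtained by replacing $\beta$ with $-\beta$. This preserves \eqref{range} and replaces $E(x)$ with $E(-x)$. By duality, the $L_1$ distance of $c+I\varphi$ from $\TT_{n-1}$ equals
$$\sup\{\av{I^*\psi,\varphi}:\ \|\psi\|_\infty\le1,\ \psi\perp\TT_{n-1}\}\le n^{-r}\|E\|_{p'}\|\varphi\|_p .$$
This is the upper bound for $d_{2n-1}$ in \eqref{kol}.

Widths do not increase with $N$, so it remains to bound $d_{2n}$ and $d^{2n}$ from below. The number of jumps of a $\pm1$ function on the circle is even. Thus, if $N\le2n$ and one of the $N$ functions in (c) is the constant $1$, the step function given by (c) belongs to $H_n$.

Let $L\subset L_1$ have dimension at most $2n$. We may assume that $1\in L$, since otherwise the error is infinite. Choose $h\in H_n$ orthogonal to $L$. The distance of $I\varphi$ from $L$ is at least $\av{h,I\varphi}=\av{I^*h,\varphi}$. The supremum of this quantity over $\av\varphi=0$, $\|\varphi\|_p\le1$ is
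$$\min_c\|c+I^*h\|_{p'}\ge n^{-r}\|E\|_{p'},$$
by Theorem \ref{T2}. This proves \eqref{kol}.

Now let $\ell_1,\dots,\ell_{2n}$ be given. If they all vanish on constants, the error is infinite. Otherwise, after taking linear combinations, we may assume that $\ell_1(1)=1$ and $\ell_j(1)=0$ for $j\ge2$. Since $K\in L_1$, there are $g_j\in L_1$ with $\ell_j(I\varphi)=\av{g_j,\varphi}$ for all bounded $\varphi$. Choose $h\in H_n$ orthogonal to $1,g_2,\dots,g_{2n}$. Then $Ih-\ell_1(Ih)$ belongs to $W^r_{\beta,\infty}$ and is annihilated by every $\ell_j$. By Theorem \ref{T2} its norm is at least $n^{-r}\|E\|_q$, which proves \eqref{gel}.

\section{Proof of the main result: second step}\label{S4}

We turn to Theorem \ref{T2}. If $u\in L_2$ has mean zero, we call $U(z)=2\sum_{k\ge1}\hat u(k)z^k$ its completion; thus $\re U=u$ on the circle. The completion of $\sgn\cos\theta$ is $\frac4\pi\Phi$, where
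$$\Phi(w)=\arctan w=\sum_{k\ \mathrm{odd}}\varepsilon_kw^k/k .$$
If $B$ is a finite Blaschke product with $B(0)=0$, then $B$ preserves the normalized Lebesgue measure of the circle, and the completion of $u\circ B$ is $U\circ B$.

We first recall a classical parametrization of $H_n$. Let $h\in H_n$ have $2\nu$ jumps, of size $2\eta_j=\pm2$ at the points $y_j$, so that $1\le\nu\le n$. Its completion is
$$U(z)=\frac{2i}\pi\sum_j\eta_j\log(1-ze^{-iy_j}).$$
Hence $e^{i\pi U/2}$ is rational of degree $\nu$, and so is $B=\tan(\pi U/4)$. We have $|\re U|<1$ in $\D$, and $\re U=\pm1$ on the circle away from the jumps. It follows that $B$ is a Blaschke product of degree $\nu$, with
\begin{equation}\label{hB}
B(0)=0,\qquad h=\sgn\re B,\qquad U=\tfrac4\pi\,\Phi\circ B .
\end{equation}

Our test functions are built from the level sets of $E$. Fix $0\le\lambda<\max E$. Since $G(\D)$ is convex, the set $\{E>\lambda\}$ is an arc $(\theta_0-\alpha,\theta_0+\alpha)$. The set $\{E<-\lambda\}$ is the antipodal arc, so $0<\alpha\le\pi/2$. Let
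$$\chi_\lambda=\sgn(E)\,\mathbf 1_{\{|E|>\lambda\}}.$$
Then $\av{\chi_\lambda}=0$ and $\av{\chi_\lambda,E}>0$. The completion of $\chi_\lambda$ is $\frac4\pi\sin\alpha\cdot X$, where $X(w)=X_0(e^{-i\theta_0}w)$ and
\begin{equation}\label{X}
X_0(w)=\sum_{k\ \mathrm{odd}}x_kw^k=\frac1{2\sin\alpha}\arctan\frac{2w\sin\alpha}{1-w^2},\qquad x_k=\frac{\sin k\alpha}{k\sin\alpha}.
\end{equation}
Observe that $x_1=1$ and $|x_k|\le1$. The central inequality is the following.

\begin{lemma}\label{L1}
Assume \eqref{range}. Let $B$ be a Blaschke product of degree $\nu$ with $B(0)=0$, and let $h=\sgn\re B$. For $0\le\lambda<\max E$,
\begin{equation}\label{key}
\av{\chi_\lambda\circ B,\,Ih}\ge\nu^{-r}\av{\chi_\lambda,E}.
\end{equation}
The inequality is strict unless $B$ is a constant multiple of $z^\nu$.
\end{lemma}

Let us see why Lemma \ref{L1} implies Theorem \ref{T2}. For $y>0$ let $\sigma(y)$ be the left derivative of $\Psi$ at $n^{-r}y$, and extend $\sigma$ to an odd function. There is a positive measure $\tau$ with $\sigma(y)=\tau([0,y))$ for $y>0$. Therefore
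$$\chi:=\sigma(E)=\int_{[0,\max E)}\chi_\lambda\,d\tau(\lambda).$$
With $B$ as in \eqref{hB}, the convexity of $\Psi$ gives
$$\Psi(c+Ih)\ge\Psi(n^{-r}E\circ B)+(\chi\circ B)\,\big(c+Ih-n^{-r}E\circ B\big).$$
We take means, and use that $B$ preserves the measure and that $\av\chi=0$:
\begin{equation}\label{conv}
\av{\Psi(c+Ih)}-\av{\Psi(n^{-r}E)}\ge\int_{[0,\max E)}\Big(\av{\chi_\lambda\circ B,Ih}-n^{-r}\av{\chi_\lambda,E}\Big)\,d\tau(\lambda).
\end{equation}
The integrand is nonnegative by Lemma \ref{L1}, because $\nu\le n$. This proves \eqref{main}. For $\Psi(y)=|y|^q$ we have $\tau([0,\max E))>0$, so equality forces $\nu=n$ and $B=e^{ia}z^n$ for some real $a$. The bound for $q=\infty$ is the limit of the bounds for finite $q$.

To prove Lemma \ref{L1} we use the coordinates
$$z=e^{-t+ix},\qquad w=B(z)=e^{-s+i\theta}.$$
For $w\ne0$ let $z_1,\dots,z_\nu$ be the preimages of $w$, counted with multiplicity, and let $t_j=-\log|z_j|>0$. The function $(B-w)/(1-\bar wB)$ is a Blaschke product with zeros $z_j$, and its value at the origin is $-w$. Hence
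\begin{equation}\label{sum}
t_1+\dots+t_\nu=s .
\end{equation}
Away from the finitely many critical values of $B$, the $t_j$ are locally harmonic functions of $(s,\theta)$. If they coincide for all $w$, then all the $z_j$ tend to $0$ with $w$, and $B$ is a multiple of $z^\nu$.

Finally, if $u$ and $v$ have completions $U=\sum u_kz^k$ and $V=\sum v_kz^k$, then
\begin{equation}\label{par}
\av{u,Iv}=\tfrac12\re\Big(e^{-i\gamma}\sum_{k\ge1}k^{-r}\,\overline{u_k}\,v_k\Big).
\end{equation}
In what follows, $C$ and $C'$ are positive constants that depend only on $r$ and $\alpha$, and in particular not on $B$.

\begin{proof}[Proof of Lemma \ref{L1} for $0<r<1$]
Replacing $\beta$ with $\beta+2$ changes the sign of $I$, $E$ and $\chi_\lambda$, so we may take $\beta\in\{0,1\}$. By \eqref{E}, the function $E$ is then symmetric about $\gamma$ and $E(\gamma)>0$. Hence $\theta_0=\gamma$.

Insert $k^{-r}=\frac{2^r}{\Gamma(r)}\int_0^\infty t^{r-1}e^{-2kt}\,dt$ into \eqref{par}. This gives the absolutely convergent integral
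$$\av{\chi_\lambda\circ B,Ih}=C\int_0^\infty\!\!\int_0^{2\pi}P(B(z))\,t^{r-1}\,dx\,dt,\qquad P=\re\big(\Phi\,\overline{e^{i\gamma}X}\big).$$
The $j$-th branch of the conformal map $(s,\theta)\mapsto(t,x)$ has Jacobian $|\nabla t_j|^2$. We change variables and subtract $\nu^{-r}$ times the same formula for $B(z)=z$. The result is
\begin{equation}\label{small}
\av{\chi_\lambda\circ B,Ih}-\nu^{-r}\av{\chi_\lambda,E}=C\int_0^\infty\!\!\int_0^{2\pi}P(w)\Big(\sum_jt_j^{r-1}|\nabla t_j|^2-\nu^{-r}s^{r-1}\Big)\,d\theta\,ds .
\end{equation}
By \eqref{sum}, the Cauchy--Schwarz inequality and the concavity of $t^{1-r}$,
$$1=\Big|\sum_j\nabla t_j\Big|^2\le\sum_jt_j^{r-1}|\nabla t_j|^2\cdot\sum_jt_j^{1-r}\le\nu^rs^{1-r}\sum_jt_j^{r-1}|\nabla t_j|^2 .$$
So the bracket in \eqref{small} is nonnegative, and it vanishes only where all the $t_j$ are equal.

It remains to check the sign of $P$. The maps $\arctan w$ and $w/(1-w^2)$ preserve the signs of the real and imaginary parts. By \eqref{X}, the same is true of $X_0(w)$, and therefore of $iX_0(-iw)$. These two functions are $e^{i\gamma}X$ for $\beta=0$ and $\beta=1$, respectively. Thus $\Phi(w)$ and $e^{i\gamma}X(w)$ lie in the same quadrant, and $P>0$ off the coordinate axes.
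\end{proof}

\section{Optimality of equal spacing: the range $r\ge1$}\label{S5}

It remains to prove Lemma \ref{L1} for $r\ge1$ and arbitrary $\beta$. The preceding argument has two obstacles here: $t^{1-r}$ is no longer concave for $r>1$, and $P$ need not be positive. We remove the first by working with the derivatives of $\Phi$ and $X$. To deal with the second, we use that the remainder in Jensen's inequality is subharmonic, so that it cannot be large near the circle without being large in the interior.

For a function of $(s,\theta)$, the symbol $\av{\cdot}$ denotes the mean over $\theta$.

\subsection{A formula for the remainder}

Insert $k^{-r}=\frac{2^{r+2}}{\Gamma(r+2)}\int_0^\infty t^{r+1}k^2e^{-2kt}\,dt$ into \eqref{par}. We obtain
$$\av{u,Iv}=\frac{2^r}{\pi\Gamma(r+2)}\int_\D\re\big(e^{-i\gamma}V'\overline{U'}\big)\,t^{r+1}\,dA(z),$$
where $dA$ is area measure. The integral converges absolutely, by the Cauchy--Schwarz inequality. We apply this with $U=X\circ B$ and $V=\Phi\circ B$. The factor $|B'|^2$ is the Jacobian of $w=B(z)$, and $dA(w)=|w|^2\,d\theta\,ds$. Subtracting $\nu^{-r}$ times the formula for $B(z)=z$, we find
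\begin{equation}\label{rem}
\av{\chi_\lambda\circ B,Ih}-\nu^{-r}\av{\chi_\lambda,E}=C'\int_0^\infty s^r\av{Fg_0}\,ds,
\end{equation}
where
$$F(s,\theta)=|w|^2\re\big(e^{-i\gamma}\Phi'(w)\overline{X'(w)}\big),\qquad g_0(s,\theta)=s^{-r}\sum_{j=1}^\nu t_j^{r+1}-\nu^{-r}s .$$
By \eqref{sum} and Jensen's inequality, $0\le g_0\le s$. Moreover, $g_0\equiv0$ only if $B$ is a multiple of $z^\nu$. Since $\Phi'$ and $X'$ are even, $F$ has period $\pi$ in $\theta$. We may therefore replace $g_0$ in \eqref{rem} with
$$g(s,\theta)=\tfrac12\big(g_0(s,\theta)+g_0(s,\theta+\pi)\big).$$

\subsection{The good region and the bad region}

We call $s\ge1$ the good region and $0<s<1$ the bad region. Define
$$F_0(s)=\tfrac45\,e^{-2s}\big(1-7e^{-2s}\big),\qquad \kappa(T)=1-\artanh(\tanh1\,\tanh T),\quad 0\le T\le\infty .$$
Then $F_0(s)>0$ for $s\ge1$, because $e^2>7$. Also $\kappa(T)>0$ for finite $T$, and $\kappa(\infty)=0$. Let $F_-=\max(-F,0)$. We need three estimates.

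\begin{lemma}\label{L2}
There is a probability measure $\mu$ on $[0,\infty]$ such that
$$\av g(s)=\int(s-T)_+\,d\mu(T)\quad(s>0),\qquad g(s,\theta)\le s\int\kappa\,d\mu\quad(0<s\le1).$$
\end{lemma}

\begin{lemma}\label{L3}
In the good region, $F(s,\theta)\ge F_0(s)$.
\end{lemma}

\begin{lemma}\label{L4}
In the bad region, $\int_0^1s^2\av{F_-}\,ds\le0.086$.
\end{lemma}

Before proving them, we complete the proof of Lemma \ref{L1}. Since $r\ge1$, we have $s^r\ge s$ in the good region and $s^r\le s$ in the bad region. As $g\ge0$, the three lemmas give
\begin{equation}\label{bal}
\int_0^\infty s^r\av{Fg}\,ds\ge\int_1^\infty sF_0\av g\,ds-\int_0^1s\av{F_-g}\,ds\ge\int\big(D(T)-0.086\,\kappa(T)\big)\,d\mu(T),
\end{equation}
where $D(T)=\int_1^\infty(s-T)_+\,sF_0(s)\,ds$. We claim that
\begin{equation}\label{DT}
D(T)\ge0.088\,\kappa(T),\qquad 0\le T\le\infty .
\end{equation}
Direct integration gives
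$$D(0)=e^{-2}-\tfrac{91}{40}e^{-4}>0.093,\qquad D(1)=\tfrac25e^{-2}-\tfrac{21}{40}e^{-4}>0.044 .$$
We also use the identity
\begin{equation}\label{art}
\artanh(\tanh s\,\tanh T)=\frac12\log\frac{\cosh(s+T)}{\cosh(s-T)} .
\end{equation}
For $s,T\ge0$ this function is concave in each variable, since both pure second derivatives equal $\frac12(\cosh^{-2}(s+T)-\cosh^{-2}(s-T))$. Hence $\kappa$ is convex, and
$$\kappa(T)=\frac12\log\frac{1+e^{2-2T}}{1+e^{-2-2T}}\le\frac12\,e^{2-2T}.$$
On $[0,1]$ the function $D$ is affine, while $\kappa(0)=1$ and $\kappa(1)\le\frac12$. So \eqref{DT} holds at both endpoints, and therefore on the whole interval. For $T\ge1$,
$$e^{2T}D(T)=\frac45\int_0^\infty v(v+T)\,e^{-2v}\big(1-7e^{-2v-2T}\big)\,dv$$
is increasing in $T$. Thus $D(T)\ge e^{2-2T}D(1)\ge0.088\,\kappa(T)$, and \eqref{DT} is proved.

By \eqref{rem}, \eqref{bal} and \eqref{DT},
$$\av{\chi_\lambda\circ B,Ih}-\nu^{-r}\av{\chi_\lambda,E}\ge0.002\,C'\int\kappa\,d\mu\ge0 .$$
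If equality holds, then $\mu$ is concentrated at $T=\infty$. In that case $\av g\equiv0$, so $g_0\equiv0$ and $B$ is a multiple of $z^\nu$. This proves Lemma \ref{L1}.

\subsection{The remainder is subharmonic}

\begin{proof}[Proof of Lemma \ref{L2}]
The function $(t,s)\mapsto t^{r+1}s^{-r}$ is convex for $t,s>0$. Away from the critical values of $B$, each pair $(t_j,s)$ is a harmonic map, so $g_0$ is subharmonic there. Since $g_0$ is continuous, the critical values are removable, and $g_0$ is subharmonic for all $s>0$.

Consequently $s-g$ is a superharmonic function of $\zeta=w^2$ in the punctured disc, with $0\le s-g\le s$. It is bounded below, so it extends superharmonically to the origin. It tends to zero at the unit circle. By the Riesz decomposition theorem it is therefore the Green potential of a positive measure $\tilde\mu$ on $\D$:
$$s-g=\int_\D\mathcal G(\zeta,\zeta')\,d\tilde\mu(\zeta'),\qquad \mathcal G(\zeta,\zeta')=\frac12\log\Big|\frac{1-\zeta\overline{\zeta'}}{\zeta-\zeta'}\Big| .$$
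Write $|\zeta'|=e^{-2T}$ with $0<T\le\infty$, and recall that $|\zeta|=e^{-2s}$. Then
$$\av{\mathcal G}=\min(s,T),\qquad \mathcal G\ge\frac12\log\frac{1+|\zeta||\zeta'|}{|\zeta|+|\zeta'|}=\artanh(\tanh s\,\tanh T).$$
Let $\mu$ be the image of $\tilde\mu$ under $\zeta'\mapsto T$. Since $g\ge0$, we have $\int\min(s,T)\,d\mu\le s$. Dividing by $s$ and letting $s\to0$ shows that $\mu$ has mass at most $1$. We make $\mu$ a probability measure by placing the missing mass at $T=0$.

The first assertion now follows from $s-\min(s,T)=(s-T)_+$. For the second, the concavity of \eqref{art} in $s$ gives $\artanh(\tanh s\,\tanh T)\ge s(1-\kappa(T))$ for $0<s\le1$.
\end{proof}

\subsection{The lower bound: the good region}

The proofs of Lemmas \ref{L3} and \ref{L4} use the fact that the centre $\theta_0$ of the level arc stays close to the maximum point $\gamma$ of the first harmonic of $E$. Precisely, for $r\ge1$,
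\begin{equation}\label{phase}
\cos(\theta_0-\gamma)\ge\tfrac45 .
\end{equation}
This is proved in Appendix \ref{App}. We put $\rho=|w|^2=e^{-2s}$ and note that
\begin{equation}\label{ser}
\Phi'(w)=\sum_{k\ \mathrm{odd}}\varepsilon_kw^{k-1},\qquad X'(w)=\sum_{k\ \mathrm{odd}}kx_ke^{-ik\theta_0}w^{k-1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L3}]
Multiply out $e^{-i\gamma}\Phi'\overline{X'}$ using \eqref{ser}. The constant term is $e^{i(\theta_0-\gamma)}$. Since $|x_k|\le1$, the moduli of the other terms add up to at most
$$\frac1{1-\rho}\cdot\frac{1+\rho}{(1-\rho)^2}-1 .$$
This expression divided by $\rho$ is increasing in $\rho$, and the quotient equals $5.587\ldots<28/5$ at $\rho=e^{-2}$. By \eqref{phase}, $F\ge\rho\,(\frac45-\frac{28}5\rho)=F_0$ for $s\ge1$.
\end{proof}

\subsection{The lower bound: the bad region}

\begin{proof}[Proof of Lemma \ref{L4}]
We write $2F_-=|F|-F$ and estimate the two terms separately. Put $y=2s$. By the Cauchy--Schwarz inequality and \eqref{ser},
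$$\av{|F|}\le\rho\,\Big(\frac1{1-\rho^2}\Big)^{1/2}\Big(\frac{1+6\rho^2+\rho^4}{(1-\rho^2)^3}\Big)^{1/2}=\frac{\sqrt{2+\sinh^2y}}{2\sinh^2y}.$$
We claim that
\begin{equation}\label{abs}
s^2\av{|F|}\le\sqrt2/8,\qquad 0<s\le1 .
\end{equation}
With $v=y^{-2}\sinh^2y$, it suffices to check that $v(v-y^2/2)\ge1$ for $y\le2$. Since $v\ge1+y^2/3+2y^4/45$, we indeed have
$$v\Big(v-\frac{y^2}2\Big)\ge\Big(1+\frac{y^2}3\Big)\Big(1-\frac{y^2}6+\frac{2y^4}{45}\Big)\ge1+\frac{y^2}6-\frac{y^4}{90}\ge1 .$$

Next, by \eqref{ser} and \eqref{phase},
$$\av F=\sum_{k\ \mathrm{odd}}\varepsilon_kkx_k\cos(k\theta_0-\gamma)\,e^{-2ks}\ge\frac45e^{-2s}-\sum_{k\ge3,\ \mathrm{odd}}ke^{-2ks}.$$
We integrate the first term over $(0,1)$ and the others over $(0,\infty)$, to obtain
\begin{equation}\label{mean}
\int_0^1s^2\av F\,ds\ge\frac15-e^{-2}-\frac14\Big(\frac{\pi^2}8-1\Big)>0.006 .
\end{equation}
By \eqref{abs} and \eqref{mean}, $\int_0^1s^2\av{F_-}\,ds\le\frac12(\sqrt2/8-0.006)<0.086$.
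\end{proof}

Together with Appendix \ref{App}, this completes the proofs of Lemma \ref{L1} and of Theorems \ref{T1} and \ref{T2}.

\appendix
\section{The phase of the level arcs}\label{App}

Here we prove \eqref{phase}. Consider the closed convex set
$$S=\{a\in\mathbb C:\ \re a\ge\pi/4,\ |\im a|\le\tfrac34\re a\}.$$

\begin{lemma}\label{A1}
The function $a(\zeta)=\sum_{m\ge0}(-\zeta)^m/(2m+1)$ maps $\D$ into $S$.
\end{lemma}

\begin{lemma}\label{A2}
There is a probability measure $\omega$ on the unit circle such that $x_{2m+1}=\int\eta^m\,d\omega(\eta)$ for all $m\ge0$.
\end{lemma}

These two facts imply \eqref{phase} as follows. Since $r\ge1$, there is a probability measure $\omega'$ on $[0,1]$ with $(2m+1)^{1-r}=\int u^m\,d\omega'(u)$ for all $m\ge0$. For $r=1$ it is the point mass at $1$. For $r>1$ it is the image of $\Gamma(r-1)^{-1}v^{r-2}e^{-v}\,dv$ under $u=e^{-2v}$. Therefore
$$A(\zeta):=\sum_{m\ge0}\frac{(-1)^mx_{2m+1}}{(2m+1)^r}\,\zeta^m=\iint a(u\eta\zeta)\,d\omega(\eta)\,d\omega'(u)\in S,\qquad\zeta\in\D .$$
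Because $x_k=O(1/k)$, the series converges absolutely on the closed disc, and $A(\zeta)\in S$ also for $|\zeta|=1$.

The function $E$ takes the value $\lambda$ at both ends of the level arc. By \eqref{E},
$$0=E(\theta_0-\alpha)-E(\theta_0+\alpha)=\frac8\pi\sin\alpha\ \im\big(e^{i(\theta_0-\gamma)}A(e^{2i\theta_0})\big).$$
Every $a\in S$ satisfies $\re a\ge\frac45|a|>0$, so $|\cos(\theta_0-\gamma)|\ge\frac45$. To determine the sign, recall that $\av{\chi_\lambda,E}>0$. By \eqref{par} this means that
$$0<\sum_{k\ \mathrm{odd}}\frac{\varepsilon_kx_k\cos(k\theta_0-\gamma)}{k^{r+1}}\le\cos(\theta_0-\gamma)+\frac{\pi^2}8-1 .$$
Hence $\cos(\theta_0-\gamma)>-\frac14$, and \eqref{phase} follows.

\begin{proof}[Proof of Lemma \ref{A1}]
From $a(\zeta)=\int_0^1(1+u^2\zeta)^{-1}du$ we get $\re a\ge\int_0^1(1+u^2)^{-1}du=\pi/4$.

The function $a(w^2)=\Phi(w)/w$ belongs to the Hardy space $H^2$, so it is the Poisson integral of its boundary values. It thus suffices to show that $|\arg a|\le\delta:=\arctan\frac34$ almost everywhere on the circle. By symmetry we may take $w=e^{i\theta}$ with $0\le\theta<\pi/2$. There
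$$\Phi(w)=\frac\pi4+\frac i2y,\qquad y=\arsinh(\tan\theta),\qquad \arg a=\arctan\frac{2y}\pi-\theta .$$
We have $\theta\le y\le\tan\theta$. In particular $\arg a\le0$, and it remains to show that
$$\tan(\theta-\delta)\le2y/\pi\qquad\text{for }\delta\le\theta<\pi/2 .$$
Let $\theta_1=\arctan\frac{17}4$. If $\theta\ge\theta_1$, then $y>\log\frac{17}2>\frac{2\pi}3$, while $\tan(\theta-\delta)\le\cot\delta=\frac43$.

On $[\delta,\theta_1]$ the function $\tan(\theta-\delta)-2\theta/\pi$ is convex. It is negative at $\delta$. It is also negative at $\theta_1$, since
$$\tan(\theta_1-\delta)=\frac{56}{67}<0.84,\qquad \frac{2\theta_1}\pi>1-\frac8{17\pi}>0.85 .$$
So $\tan(\theta-\delta)\le2\theta/\pi\le2y/\pi$ on this interval as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{A2}]
We have $X_0(w)/w=\sum_{m\ge0}x_{2m+1}w^{2m}$ with $x_1=1$. By Herglotz's theorem it is enough to show that $\re(X_0(w)/w)\ge\frac12$ in $\D$. This function belongs to $H^2$, so again we only need to consider $w=e^{i\theta}$ with $0<\theta<\pi/2$.

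Put $b=\sin\theta/\sin\alpha$. The argument of the arctangent in \eqref{X} tends to $i/b$ from the right half-plane. If $b>1$, the arctangent tends to $i\artanh(1/b)$, and
$$\re\frac{X_0(w)}w=\frac b2\artanh\frac1b\ge\frac12 .$$
If $b<1$, it tends to $\frac\pi2+i\artanh b$. Since $\cos\theta\ge\sqrt{1-b^2}$, we then have
$$\re\frac{X_0(w)}w=\frac{\pi\cos\theta}{4\sin\alpha}+\frac b2\artanh b\ge\frac12\big(\sqrt{1-b^2}+b^2\big)\ge\frac12 .\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} E. Bezrukov, Proof of the generalized Chui conjecture, arXiv:2609.03134.

\bibitem{Dz} V. K. Dzyadyk, On best approximation in classes of periodic functions defined by integrals of a linear combination of absolutely monotonic kernels, Mat. Zametki 16 (1974), 691--701.

\bibitem{FM} S. D. Fisher and C. A. Micchelli, The $n$-width of sets of analytic functions, Duke Math. J. 47 (1980), 789--801.

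\bibitem{GLL} A. Giuliani, J. L. Lebowitz and E. H. Lieb, Periodic minimizers in 1D local mean field theory, Comm. Math. Phys. 286 (2009), 163--177.

\bibitem{HR} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{Ko} A. Kolmogoroff, \"Uber die beste Ann\"aherung von Funktionen einer gegebenen Funktionenklasse, Ann. of Math. 37 (1936), 107--110.

\bibitem{Kor} N. P. Korneichuk, \emph{Exact Constants in Approximation Theory}, Cambridge University Press, 1991.

\bibitem{Ku} A. K. Kushpel', Sharp estimates of the widths of convolution classes, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988), 1305--1322.

\bibitem{Le} J. L. Lewis, Convexity of a certain series, J. London Math. Soc. (2) 27 (1983), 435--446.

\bibitem{Li} A. A. Ligun, Diameters of certain classes of differentiable periodic functions, Mat. Zametki 27 (1980), 61--75.

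\bibitem{Ma} Yu. I. Makovoz, Diameters of Sobolev classes and splines deviating least from zero, Mat. Zametki 26 (1979), 805--812.

\bibitem{Os} K. Yu. Osipenko, Exact values of $n$-widths and optimal quadratures on classes of bounded analytic and harmonic functions, J. Approx. Theory 82 (1995), 156--175.

\bibitem{P79} A. Pinkus, On $n$-widths of periodic functions, J. Analyse Math. 35 (1979), 209--235.

\bibitem{P85} A. Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer, 1985.

\bibitem{RS} St. Ruscheweyh and T. Sheil-Small, Hadamard products of schlicht functions and the P\'olya--Schoenberg conjecture, Comment. Math. Helv. 48 (1973), 119--135.

\bibitem{SB} A. S. Serdyuk and V. V. Bodenchuk, Exact values of Kolmogorov widths of classes of Poisson integrals, J. Approx. Theory 173 (2013), 89--109.

\bibitem{SS} A. S. Serdyuk and I. V. Sokolenko, Asymptotic estimates for the widths of classes of functions of high smoothness, arXiv:2304.04586.

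\bibitem{Sha} J. H. Shapiro, The essential norm of a composition operator, Ann. of Math. 125 (1987), 375--404.

\bibitem{Sh1} V. T. Shevaldin, Lower bounds for the widths of classes of periodic functions with a bounded fractional derivative, Math. Notes 53 (1993), 218--222.

\bibitem{Sh2} V. T. Shevaldin, Interpolating periodic splines and widths of classes of functions with a bounded noninteger derivative, Dokl. Math. 47 (1993), 79--82.

\bibitem{Ta} L. V. Taikov, On the approximation in the mean of certain classes of periodic functions, Trudy Mat. Inst. Steklov. 88 (1967), 61--70.

\bibitem{Ti} V. M. Tikhomirov, Diameters of sets in function spaces and the theory of best approximations, Russian Math. Surveys 15, no. 3 (1960), 75--111.

\bibitem{Wa} H. Wang, The P\'olya--Szeg\H{o} inequalities for polygons, arXiv:2611.22305.

\end{thebibliography}

\end{document}
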